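\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{indentfirst}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\mad}{\operatorname{mader}}
\newcommand{\bid}{\overset{\leftrightarrow}{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}

\newenvironment{claimproof}{\trivlist
  \item[\hskip\labelsep\textit{Proof of the claim}.]\ignorespaces
}{\hfill$\vartriangleleft$\endtrivlist}

\title{Subdivisions in digraphs of polynomial dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

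\begin{abstract}
Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e (2019) showed that every
digraph of large enough dichromatic number contains a subdivision of the complete
digraph on $t$ vertices. Their bound is exponential in $t^2$, while for undirected
graphs a quadratic bound is known. We give a polynomial bound: dichromatic number
$10^5t^4$ suffices. The bound remains polynomial if the length of each path of the
subdivision is prescribed modulo given integers. In particular, dichromatic number
$4\cdot 10^5t^4$ forces a totally odd subdivision of the complete digraph.

Both results come from a linkage theorem. Every digraph of dichromatic number at
least $10^5s(s+m)$ has a set $L$ of dichromatic number greater than $m$ in which
any $s$ pairs of vertices can be joined by internally disjoint paths running
outside $L$. The paths are obtained by sewing together a directed version of Kempe
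chains.
\end{abstract}

\section{Introduction}

\noindent
Our digraphs are finite and have no loops or parallel arcs, but two opposite arcs
may join the same pair of vertices. Paths and cycles in a digraph are always
directed.

Haj\'os conjectured that chromatic number $t$ forces a subdivision of $K_t$.
Catlin~\cite{Catlin} disproved this, and Erd\H{o}s and Fajtlowicz~\cite{EF} used
random graphs to show that chromatic number of order $t^2/\log t$ can be
necessary. On the other hand, chromatic number $O(t^2)$ is sufficient, by a theorem
of Bollob\'as and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS}.
Kawarabayashi~\cite{K13} proved that a quadratic bound even forces a \emph{totally
odd} subdivision, one in which every edge is replaced by a path of odd length.

Much less is known for digraphs. A \emph{dicolouring} of a digraph $D$ is a
colouring of its vertices with no monochromatic cycle. The \emph{dichromatic
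number} $\dic(D)$, introduced by Neumann-Lara~\cite{NL}, is the least number of
colours in a dicolouring. Let $\mad(F)$ be the least integer $k$ such that every
digraph $D$ with $\dic(D)\ge k$ contains a subdivision\footnote{A
\emph{subdivision} of $F$ is obtained by replacing each arc $uv$ by a path from $u$
to $v$, in such a way that the interiors of these paths are disjoint from each
other and from $V(F)$. The vertices of $F$ are its \emph{terminals}. The
\emph{complete digraph} $\bid_t$ has $t$ vertices and all $t(t-1)$ possible arcs.}
of $F$. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} proved
that this number exists. Their proof gives up a factor of $4$ for each arc outside
a spanning forest, and yields
\[
\mad(\bid_t)\le 4^{(t-1)^2}(t-1)+1 .
\]
Replacing each edge of a random graph by two opposite arcs gives
$\mad(\bid_t)=\Omega(t^2/\log t)$. The growth of this function is discussed
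in~\cite{ACHLMT} and by Gishboliner, Steiner and Szab\'o~\cite{GSS}. The undirected
case suggests a quadratic bound, but to our knowledge even a bound of the form
$2^{O(t)}$ has been missing. We consider the following question.

\begin{problem}\label{prob:poly}
Is $\mad(\bid_t)$ bounded by a polynomial in $t$?
\end{problem}

The undirected proofs do not carry over, since they rely on large degree and on the
fact that highly connected graphs are highly linked. Thomassen showed that no lower
bound on the out-degree forces a subdivision of $\bid_3$~\cite{T85}, and that no
lower bound on the strong connectivity makes a digraph $2$-linked~\cite{T91}. Good
bounds are known in special cases. Gishboliner, Steiner and Szab\'o~\cite{GSS}
determined $\mad(F)$ for orientations of cactus graphs, M\'esz\'aros and
Steiner~\cite{MS} gave a linear bound for subcubic digraphs $F$, and Gir\~ao,
Popielarz and Snyder~\cite{GPS} gave a quadratic bound when the host digraph is a
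tournament. We answer Problem~\ref{prob:poly} in the affirmative.

\begin{theorem}\label{theo:main}
If $F$ is a digraph with $n$ vertices and $a\ge1$ arcs, then
$\mad(F)\le 10^5a(a+n)$. In particular, $\mad(\bid_t)\le 10^5t^4$.
\end{theorem}

Our second result is about the lengths of the paths. Steiner~\cite{Steiner} showed
that large dichromatic number forces subdivisions with arbitrary congruence
constraints, by an argument that also gives exponential bounds. We show that the
dependence on both the digraph and the moduli is polynomial.

\begin{theorem}\label{theo:mod}
Let $F$ be a digraph with $n$ vertices and at least one arc. For each arc $e$ of
$F$ let $q_e\ge1$ and $r_e$ be integers, and set $Q=\sum_e q_e$. Every digraph $D$
with $\dic(D)\ge 10^5Q(Q+n)$ contains a subdivision of $F$ in which each arc $e$ is
replaced by a path of length congruent to $r_e$ modulo $q_e$.

In particular, if $\dic(D)\ge 4\cdot10^5t^4$, then $D$ contains a totally odd
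subdivision of $\bid_t$.
\end{theorem}

Both theorems follow from a statement about linkages. We say that $L\subseteq V(D)$
is \emph{externally $s$-linked} if the following holds for every sequence of at
most $s$ pairs $(x_i,y_i)$ with $x_i,y_i\in L$ and $x_i\ne y_i$. There are paths
$P_i$ from $x_i$ to $y_i$ whose interiors are non-empty, pairwise disjoint, and
disjoint from $L$. A vertex of $L$ may occur in several pairs.

\begin{theorem}\label{theo:linked}
Let $s,m\ge1$ be integers. Every digraph $D$ with
$\dic(D)>1012\,s\cdot\max\{88s,m\}$ has an externally $s$-linked set $L$ with
$\dic(D[L])>m$.
\end{theorem}

Our proof resembles the way in which Echeverr\'ia, Jim\'enez, Mishra, Pastine,
Quiroz and Y\'epez~\cite{EJMPQY} construct totally odd immersions. They take an
extremal colouring and lead each path through a sequence of Kempe chains. They sew
one chain to the next at a vertex adjacent to both, and use an auxiliary graph to
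keep different paths apart. We work with vertex-disjoint directed
paths. Our chains are grown until they are maximal, instead of being found by
switching colours. The growth step (Lemma~\ref{lemma:grow}) is essentially an
argument of M\'esz\'aros and Steiner~\cite{MS}. Making a new connected set adjacent
to all the earlier sets that still matter is a familiar device from the study of
graph minors, see Andreae~\cite{Andreae} and Reed and Seymour~\cite{RS}.

We do not reach a quadratic bound: Theorem~\ref{theo:main} leaves the exponent of
$t$ between $2$ and $4$. A positive answer to the next question would give exponent
$2$, also for totally odd subdivisions.

\begin{problem}
Is there a constant $c$ such that Theorem~\ref{theo:linked} holds under the
hypothesis $\dic(D)\ge c(s+m)$?
\end{problem}

Section~\ref{sec:linked} contains the proof of Theorem~\ref{theo:linked}, and
Section~\ref{sec:sub} derives Theorems~\ref{theo:main} and~\ref{theo:mod} from it.
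The proofs do not depend on any of the results quoted above.

It remains to fix some notation. We write $[n]$ for $\{1,\dots,n\}$ and $\dic(X)$
for $\dic(D[X])$. A non-empty set $X\subseteq V(D)$ is \emph{strong} if $D[X]$ is
strongly connected. Paths, cycles and strong components are identified with their
vertex sets when convenient. A vertex $v\notin A$ is \emph{tied} to a set $A$ if it
has both an in-neighbour and an out-neighbour in $A$. A set $X$ disjoint from $A$
\emph{touches} $A$ if some vertex of $X$ is tied to $A$.

\section{Proof of Theorem~\ref{theo:linked}}\label{sec:linked}

\noindent
We try to colour $D$ a piece at a time. The colours are grouped into palettes. Each
coloured piece, called a chain, takes its colours from one palette and is grown as
far as possible. Afterwards, this palette only has to be avoided by the vertices
that are tied to the chain. Such a vertex can pass a path into the chain or receive
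one from it, so it is also a place where chains can be sewn together.

We arrange that each new chain can be sewn to many earlier chains, or else to all
those that are still relevant. Disjoint paths can then be routed greedily, from
later chains to earlier ones. Consequently, the vertices that are tied to many
chains form an externally linked set. If this set always has small dichromatic
number, the colouring can be completed.

There is one difficulty that has no undirected counterpart. A new chain may have to
include a long cycle on which every palette is forbidden somewhere. We then cut the
cycle into segments with different palettes, and a path leaving one segment has to
borrow part of the next. An auxiliary graph records these conflicts, and we choose
the palettes so that it has bounded degree.

We first need an observation and two auxiliary lemmas.

\begin{observation}\label{obs:path}
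Let $P=u_1\dots u_\ell$ be a path in $D$ such that $D$ has no arc $u_iu_j$ with
$j\ge i+2$. Every cycle of $D[P]$ contains an arc of the form $u_iu_{i+1}$, and so
does every path of $D[P]$ from $u_1$ to $u_\ell$ when $\ell\ge2$. In particular,
every shortest path $P$ satisfies $\dic(P)\le2$.
\end{observation}

\begin{proof}
Such a cycle or path has an arc along which the index increases. For the last
statement, colour $u_i$ according to the parity of $i$.
\end{proof}

\begin{lemma}\label{lemma:grow}
Let $b\ge2$, and let $\varnothing\neq X\subseteq Y\subseteq V(D)$ with
$\dic(X)\le b$. There is a set $B$ with $X\subseteq B\subseteq Y$ that satisfies
the following.
\begin{enumerate}[(i)]
\item $\dic(B)\le b$.
\item For every $x\in B$, the digraph $D[B]$ has a path from $x$ to $X$ and a path
from $X$ to $x$.
\item Every cycle of $D[Y]$ that meets both $B$ and $Y\setminus B$ contains a
vertex of $Y\setminus B$ that is tied to $B$.
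\end{enumerate}
\end{lemma}

\begin{proof}
Take $B$ maximal subject to $X\subseteq B\subseteq Y$, (i) and (ii), and suppose
that some cycle violates~(iii). This cycle contains a path $P=u_1\dots u_\ell$ in
$Y\setminus B$ such that $u_1$ has an in-neighbour in $B$, $u_\ell$ has an
out-neighbour in $B$, and no vertex of $P$ is tied to $B$. Among all paths in
$Y\setminus B$ with these properties, choose $P$ shortest. Then $\ell\ge2$. By
minimality, $u_1$ is the only vertex of $P$ with an in-neighbour in $B$, $u_\ell$
is the only one with an out-neighbour in $B$, and there is no arc $u_iu_j$ with
$j\ge i+2$.

Extend a dicolouring of $B$ with $b$ colours by using two of the colours
alternately along $P$. A cycle of $D[B\cup P]$ that meets $P$ either lies in
$D[P]$, or contains a path of $D[P]$ from $u_1$ to $u_\ell$. By
Observation~\ref{obs:path} it contains an arc $u_iu_{i+1}$, so it is not
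monochromatic. Thus $B\cup P$ satisfies (i). It also satisfies (ii), which
contradicts the maximality of $B$.
\end{proof}

The next lemma will choose the palettes along a long cycle. Its proof is the
standard random construction of an expander.

\begin{lemma}\label{lemma:walk}
Let $N$ be a positive multiple of $3$. There is a graph $G$ on $[N]$, of maximum
degree at most $20$, with the following property. For all sets
$S_1,\dots,S_\ell\subseteq[N]$ of size at least $2N/3$, there are elements
$p_j\in S_j$ such that $p_j$ and $p_{j+1}$ are equal or adjacent for every
$j<\ell$.
\end{lemma}

\begin{proof}
Take independent uniformly random permutations $\sigma_1,\dots,\sigma_{10}$ of
$[N]$. For two sets $S,T\subseteq[N]$ of size $N/3$, the probability that
$\sigma_i(S)\cap T=\varnothing$ is at most $(2/3)^{N/3}$ for each $i$. There are
$\binom{N}{N/3}^2\le(27/4)^{2N/3}$ pairs $(S,T)$, and $(27/4)^2(2/3)^{10}<1$. Hence
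we can fix the permutations so that for every such pair some $\sigma_i(S)$ meets
$T$. Let $G$ have the edges $p\,\sigma_i(p)$ with $p\ne\sigma_i(p)$. If
$|S|\ge N/3$, then more than $2N/3$ vertices are equal or adjacent to a vertex of
$S$.

Set $T_1=S_1$, and let $T_{j+1}$ consist of the elements of $S_{j+1}$ that are
equal or adjacent to an element of $T_j$. By induction, $|T_j|\ge N/3$ for all $j$.
Now choose $p_\ell\in T_\ell$, and then $p_{\ell-1}\in T_{\ell-1},\dots,p_1\in T_1$
in turn.
\end{proof}

\subsection{Frames}

Fix $D$, $s$ and $m$, and set
\[
K=44s,\qquad b=\max\{2K,m\}.
\]
Let $C\subseteq V(D)$. Consider a family $\A$ of pairwise disjoint non-empty
subsets of $V(D)\setminus C$, called \emph{chains}, together with a graph $H$ on
$\A$ of maximum degree at most $21$. Two chains are \emph{close} if they are equal
or adjacent in $H$. A \emph{request} is an ordered pair $(x,y)$ of vertices that
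lie in chains, possibly with $x=y$; these two vertices are its \emph{ends}. Some
requests are \emph{separated} if a chain containing an end of one of them is never
close to a chain containing an end of another. The two ends of a single request are
not restricted in any way.

We call $\A$, with its graph $H$, a \emph{frame for $C$} if for any separated
requests $(x_1,y_1),\dots,(x_r,y_r)$ with $r\le s$, the digraph $D-C$ has pairwise
disjoint paths from $x_i$ to $y_i$, for $i\in[r]$. The empty family is a frame for
every set. If $\A$ is a frame for $C$, then each subfamily of $\A$, with the
induced subgraph of $H$, is a frame for each subset of $C$.

Every chain is close to at most $22$ chains, and $22\cdot2(s-1)<K$. This gives the
following.

\begin{observation}\label{obs:room}
Given at most $2(s-1)$ chains, any collection of $K$ chains has a member that is
close to none of the given ones.
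\end{observation}

We say that a vertex of $C$ is \emph{heavy} if it is tied to at least $K$ chains of
$\A$.

\begin{lemma}\label{lemma:heavy}
If $\A$ is a frame for $C$, then the set of heavy vertices of $C$ is externally
$s$-linked.
\end{lemma}

\begin{proof}
Let at most $s$ pairs $(x_i,y_i)$ of distinct heavy vertices be given. Going
through the pairs in order, choose a chain to which $x_i$ is tied and a chain to
which $y_i$ is tied. By Observation~\ref{obs:room}, we can do so without taking a
chain close to one chosen for an earlier pair. Let $x_i'$ be an out-neighbour of
$x_i$ in the first chain, and let $y_i'$ be an in-neighbour of $y_i$ in the second.
The requests $(x_i',y_i')$ are separated, so they are joined by disjoint paths in
$D-C$. Adding the arcs $x_ix_i'$ and $y_i'y_i$ gives the required paths.
\end{proof}

\subsection{The colouring}

Take $23K$ pairwise disjoint sets of $b$ colours each, and call them
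\emph{palettes}. We declare $21K$ of the palettes \emph{ordinary}, and identify
them with the vertices of a graph $G$ given by Lemma~\ref{lemma:walk} for $N=21K$.
The other palettes are divided into two \emph{reserves} of $K$ palettes each.

Each chain $A$ of a frame for $C$ will carry a palette $\pi(A)$, and different
chains may carry the same one. A palette $p$ is \emph{free} at $v\in C$ if $v$ is
tied to no chain $A$ with $\pi(A)=p$.

\begin{lemma}\label{lemma:colour}
Suppose that every externally $s$-linked set $L$ of $D$ has $\dic(L)\le m$. Let $C$
be a strong set, and let $\A$ be a frame for $C$ whose chains carry palettes.
Suppose that one of the two reserves, $\R$, satisfies
\begin{equation}\label{eq:reserve}
\text{each vertex of $C$ is tied to fewer than $K$ chains $A$ with $\pi(A)\in\R$.}
\end{equation}
Then $D[C]$ has a dicolouring in which every vertex receives a colour from a
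palette that is free at it.
\end{lemma}

Theorem~\ref{theo:linked} follows at once from this lemma. If the set $L$ of the
theorem does not exist, apply the lemma to each strong component of $D$, with the
empty frame. Every cycle lies in a strong component, so
$\dic(D)\le 23Kb=1012\,s\cdot\max\{88s,m\}$.

\begin{proof}[Proof of Lemma~\ref{lemma:colour}]
We use induction on $|C|$. A chain that $C$ does not touch imposes no condition, so
we may delete it from $\A$. Thus we assume that $C$ touches every chain of $\A$.
Throughout the proof, the words \emph{heavy} and \emph{free} refer to $\A$.

We first choose a non-empty set $\Pi$ of palettes and, for each $p\in\Pi$, a
\emph{seed} $X_p\subseteq C$, such that
\begin{equation}\label{eq:seeds}
\begin{gathered}
\text{the seeds are non-empty and pairwise disjoint,}\\
\text{$\dic(X_p)\le b$, and $p$ is free at every vertex of $X_p$.}
\end{gathered}
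\end{equation}
There are four cases.

\medskip\noindent
$\bullet$ \textbf{Case 1: the set $L$ of heavy vertices of $C$ is not empty.}
By Lemma~\ref{lemma:heavy} and our hypothesis, $\dic(L)\le m\le b$.
By~\eqref{eq:reserve}, each vertex of $L$ can choose a palette of $\R$ that is free
at it. Let $\Pi$ be the set of chosen palettes, and let $X_p$ be the set of
vertices that chose~$p$.

\medskip
In the remaining cases no vertex of $C$ is heavy, and we use an auxiliary set $W$.
If $\A$ is empty, let $W$ consist of one vertex of $C$. Otherwise, select
$k=\min\{K,|\A|\}$ chains, and for each of them a vertex of $C$ tied to it. Call
these vertices $w_1,\dots,w_k$; they need not be distinct. For each $i$, take a
shortest path of $D[C]$ from $w_i$ to $w_{i+1}$, with indices modulo $k$, and let
$W$ be the union of these paths. The set $W$ is strong and touches at least
$\min\{K,|\A|\}$ chains. By Observation~\ref{obs:path}, $\dic(W)\le2K\le b$.

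\medskip\noindent
$\bullet$ \textbf{Case 2: $|\A|<K$.}
Some ordinary palette $p$ is carried by no chain. Set $\Pi=\{p\}$ and $X_p=W$. This
seed is strong and touches every chain of $\A$.

\medskip\noindent
$\bullet$ \textbf{Case 3: $|\A|\ge K$, and every cycle of $D[W]$ touches fewer than
$3K$ chains.}
Start with a set $X$ consisting of one vertex of $W$. As long as $X$ touches fewer
than $K$ chains we have $X\ne W$, so some arc of $D[W]$ leaves $X$. Add to $X$ a
cycle of $D[W]$ through this arc. The set $X$ stays strong, and when we stop it
touches at least $K$ and fewer than $4K$ chains. Hence some ordinary palette $p$ is
free at all of its vertices. Set $\Pi=\{p\}$ and $X_p=X$.

\medskip\noindent
$\bullet$ \textbf{Case 4: some cycle $\Gamma$ of $D[W]$ touches at least $3K$
chains.}
Delete an arc of $\Gamma$ to obtain a path. Repeatedly cut off the shortest initial
subpath that touches at least $K$ chains, until what remains touches fewer than $K$
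chains. As no vertex is heavy, each piece that is cut off touches fewer than $2K$
chains. In particular, there are at least two pieces. Group the pieces into
consecutive pairs. Append to the second piece of the last pair everything that
follows it, namely the remainder and possibly one unpaired piece.

This divides $\Gamma$ into consecutive paths $J_1,J_1',\dots,J_\ell,J_\ell'$, each
touching at least $K$ chains. We call $I_j=J_j\cup J_j'$ a \emph{segment}, and take
the indices modulo $\ell$. Each segment touches fewer than $7K$ chains, so more
than $14K=2N/3$ ordinary palettes are free at all of its vertices. By
Lemma~\ref{lemma:walk}, we can choose such a palette $p_j$ for each $I_j$ so that
$p_j$ and $p_{j+1}$ are equal or adjacent in $G$ for $1\le j<\ell$. Set
$\Pi=\{p_1,\dots,p_\ell\}$, and let $X_p$ be the union of the segments $I_j$ with
$p_j=p$. Since $X_p\subseteq W$, we have $\dic(X_p)\le b$.

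\medskip
In every case~\eqref{eq:seeds} holds. We now grow the seeds into chains, one after
another in any order. When it is the turn of $p\in\Pi$, let $Y_p$ be the set of
vertices of $C$ at which $p$ is free, and which lie neither in another seed nor in
a chain already grown from another seed. Then $X_p\subseteq Y_p$, and we let $B_p$
be the set given by Lemma~\ref{lemma:grow} for $X_p$ and $Y_p$. The sets $B_p$ are
pairwise disjoint. Put
\[
\B=\{B_p\mid p\in\Pi\},\qquad \pi(B_p)=p,\qquad
C^*=C\setminus\bigcup_{p\in\Pi}B_p .
\]
We call the members of $\A$ \emph{old} chains and those of $\B$ \emph{new} chains.
In Cases 2 and 3 the only new chain is strong, by Lemma~\ref{lemma:grow}(ii).

We extend $H$ to $\A\cup\B$. In Cases 1, 2 and 3 we add no edges. In Case 4 we join
$B_{p_j}$ to $B_{p_{j+1}}$ for every $j\in[\ell]$ with $p_j\ne p_{j+1}$. Except
possibly for the edge arising from $j=\ell$, these edges correspond to edges of
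$G$. So the maximum degree is still at most $21$. No old chain is close to a new
chain.

\begin{claim}\label{claim:frame}
The family $\A\cup\B$ is a frame for $C^*$.
\end{claim}

\begin{claimproof}
Consider at most $s$ separated requests in $\A\cup\B$. It is enough to find
pairwise disjoint walks for them in $D-C^*$, since a walk contains a path with the
same ends.

Suppose first that we are in Case 2, and let $B$ be the new chain. At most one
request $(x,y)$ has an end in $B$. If there is none, we use that $\A$ is a frame
for $C$. If both $x$ and $y$ lie in $B$, we join them in $D[B]$ and join the other
requests in $D-C$. Now let $x\in B$ and $y\in A$, where $A\in\A$. Some $w\in B$ is
tied to $A$; let $x'$ be an out-neighbour of $w$ in $A$. If we replace $(x,y)$ by
$(x',y)$, the requests remain separated, because $x'$ and $y$ lie in the same
chain. So they are joined by disjoint paths in $D-C$. To the path from $x'$ to $y$
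we prefix a path of $D[B]$ from $x$ to $w$, followed by the arc $wx'$. The case in
which only $y$ lies in $B$ is symmetric.

Now suppose that we are in Case 1, 3 or 4. To each end that lies in a new chain we
assign a \emph{region} $R\subseteq C\setminus C^*$ containing it, with the following
property.
\begin{itemize}
\item[($*$)] For at least $K$ old chains $A$ there is a vertex $w\in R$ tied to $A$
such that $D[R]$ has a path from the end to $w$, if it is the first end of its
request, and a path from $w$ to the end, if it is the second.
\end{itemize}

In Cases 1 and 3, the region of an end is the chain that contains it. In Case 1,
property ($*$) holds by Lemma~\ref{lemma:grow}(ii), since every vertex of the seed
is heavy. In Case 3 it holds because the chain is strong and touches at least $K$
old chains.

In Case 4, let $x\in B_p$ be a first end. By Lemma~\ref{lemma:grow}(ii), $D[B_p]$
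has a path from $x$ to some segment $I_j\subseteq B_p$. From there, $\Gamma$ leads
through the rest of $I_j$ and then through all of $J_{j+1}$. So the region
$B_p\cup J_{j+1}$ satisfies~($*$). Similarly, a second end $y\in B_p$ can be reached
in $D[B_p]$ from some segment $I_j\subseteq B_p$, and we give it the region
$B_p\cup J'_{j-1}$.

Regions that belong to different requests are disjoint. This is clear in Cases 1
and 3. In Case 4, take two ends of different requests, lying in new chains $B$ and
$B'$. These chains are not close. The path $J_{j+1}$ or $J'_{j-1}$ that was added to
$B$ lies in a chain close to $B$, so it avoids $B'$. In the same way, the path added
to $B'$ avoids $B$. Finally, if the two added paths meet, then they are equal. They
then both follow or both precede the same segment, and this segment lies in both $B$
and $B'$, which is impossible.

We now replace the ends that lie in new chains, one at a time, by vertices of old
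chains. Consider a first end $x$. The other requests have at most $2(s-1)$ current
ends. By Observation~\ref{obs:room}, one of the $K$ old chains in ($*$), say $A$, is
close to no chain containing such an end. Let $w$ be the corresponding vertex of the
region of $x$, and replace $x$ by an out-neighbour of $w$ in $A$. A second end is
treated in the same way, using an in-neighbour of $w$. Each replacement keeps the
requests separated.

When we finish, all ends lie in old chains, so the modified requests are joined by
disjoint paths in $D-C$. Using ($*$), extend these paths through the regions to the
original ends. The regions lie in $C\setminus C^*$, and those of different requests
are disjoint. Hence we obtain pairwise disjoint walks in $D-C^*$.
\end{claimproof}

Let $C'$ be a strong component of $D[C^*]$. By Claim~\ref{claim:frame}, $\A\cup\B$
is a frame for $C'$. All heavy vertices of $C$ were placed in seeds, so each vertex
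of $C'$ is tied to fewer than $K$ old chains. Moreover, one of the two reserves is
disjoint from $\Pi$. Therefore~\eqref{eq:reserve} holds for $C'$ and $\A\cup\B$ with
this reserve. Since $|C'|<|C|$, induction gives a dicolouring of $D[C']$. In it,
each vertex receives a colour from a palette that is free at it, and no vertex tied
to $B_p$ receives a colour from $p$.

Colour every strong component of $D[C^*]$ in this way. Give each $B_p$ a dicolouring
with the colours of $p$, using Lemma~\ref{lemma:grow}(i). As $B_p\subseteq Y_p$,
every vertex of $C$ now has a colour from a palette that is free at it.

Suppose for a contradiction that $D[C]$ has a monochromatic cycle $Z$, and let $p$
be the palette containing its colour. The cycle is not contained in $C^*$, since it
would then lie in one strong component of $D[C^*]$. So $p\in\Pi$, the cycle meets
$B_p$, and its vertices outside $B_p$ lie in $C^*$. The palette $p$ is free at these
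vertices, so $Z\subseteq Y_p$. Also, $Z$ is not contained in $B_p$. By
Lemma~\ref{lemma:grow}(iii), $Z$ has a vertex of $C^*$ that is tied to $B_p$. But
such a vertex did not receive a colour from $p$, a contradiction.
\end{proof}

\section{Subdivisions with prescribed residues}\label{sec:sub}

\noindent
In this section we prove Theorem~\ref{theo:mod}. Theorem~\ref{theo:main} is the
case in which $q_e=1$ for every arc $e$, so that $Q=a$.

The terminals will lie in the set $L$ given by Theorem~\ref{theo:linked}. We have
no control over the lengths of the paths outside $L$, so we correct them with small
gadgets inside $L$. The gadgets are found by the breadth-first layering that is also
used in~\cite{ACHLMT,Steiner}.

\begin{lemma}\label{lemma:gadget}
Every digraph of dichromatic number at least $3$ has distinct vertices $x$ and $y$,
and two paths from $x$ to $y$ whose lengths differ by exactly $1$.
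\end{lemma}

\begin{proof}
Pass to a strong component of dichromatic number at least $3$, and fix a vertex $x$
in it. Colour each vertex by the parity of its distance from $x$. There is a
monochromatic cycle. The distance from $x$ increases by at most $1$ along an arc, so
it never increases along this cycle. Hence the cycle has an arc $uy$ with $u$ and
$y$ at the same distance $d\ge1$ from $x$. A shortest path from $x$ to $y$ has
length $d$. A shortest path from $x$ to $u$ avoids $y$, and together with the arc
$uy$ it forms a path of length $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:mod}]
Set $g=\sum_e(q_e-1)$, $s=Q$ and $m=3g+n$. Since $g<Q$, we have
\[
1012\,s\cdot\max\{88s,m\}\le 1012\cdot 88\,Q(Q+n)<10^5Q(Q+n).
\]
By Theorem~\ref{theo:linked}, $D$ has an externally $Q$-linked set $L$ with
$\dic(L)>3g+n$. Take a dicolouring of $D[L]$ with the least possible number of
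colours. The union of any three colour classes has dichromatic number $3$. So $L$
contains $g$ pairwise disjoint sets of dichromatic number $3$, which we call
\emph{gadgets}, and $n$ further vertices. We identify these $n$ vertices with
$V(F)$, and we assign $q_e-1$ gadgets to each arc $e$ of $F$.

Let $e=uv$ be an arc of $F$, and write $q=q_e$. Apply Lemma~\ref{lemma:gadget} to
each gadget of $e$, obtaining vertices $x_i,y_i$ for $i\in[q-1]$. Associate with $e$
the $q$ pairs
\[
(u,x_1),\ (y_1,x_2),\ \dots,\ (y_{q-1},v),
\]
or the single pair $(u,v)$ if $q=1$. Over all the arcs, this gives $Q$ pairs of
distinct vertices of $L$. They are joined by paths whose interiors are pairwise
disjoint and disjoint from $L$.

For each arc $e=uv$, combine the paths of its $q$ pairs with a path from $x_i$ to
$y_i$ inside each of its gadgets. The result is a path from $u$ to $v$, and together
these paths form a subdivision of $F$. By choosing the longer of the two available
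paths in exactly $j$ gadgets of $e$, for $j=0,\dots,q-1$, we obtain $q$ consecutive
lengths. One of them is congruent to $r_e$ modulo $q$. The choices for different
arcs are independent, so the first statement follows.

For the second statement, take $F=\bid_t$, with $q_e=2$ and $r_e=1$ for every arc
$e$. Then $Q=2t(t-1)$ and $Q(Q+n)\le4t^4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHLMT}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S.~Moura and S.~Thomass\'e,
Subdivisions in digraphs of large out-degree or large dichromatic number,
\emph{Electron. J. Combin.} 26(3) (2019), P3.19.

\bibitem{Andreae}
T.~Andreae, On a pursuit game played on graphs for which a minor is excluded,
\emph{J. Combin. Theory Ser. B} 41 (1986), 37--47.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal
on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.

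\bibitem{Catlin}
P.~A.~Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples,
\emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{EJMPQY}
H.~Echeverr\'ia, A.~Jim\'enez, S.~Mishra, A.~Pastine, D.~A.~Quiroz and M.~Y\'epez,
Totally odd subdivisions in Kneser graphs, arXiv:2505.02812 (2025).

\bibitem{EF}
P.~Erd\H{o}s and S.~Fajtlowicz, On the conjecture of Haj\'os,
\emph{Combinatorica} 1 (1981), 141--143.

\bibitem{GPS}
A.~Gir\~ao, K.~Popielarz and R.~Snyder, Subdivisions of digraphs in tournaments,
\emph{J. Combin. Theory Ser. B} 146 (2021), 266--285.

\bibitem{GSS}
L.~Gishboliner, R.~Steiner and T.~Szab\'o, Dichromatic number and forced
subdivisions, \emph{J. Combin. Theory Ser. B} 153 (2022), 1--30.

\bibitem{K13}
K.~Kawarabayashi, Totally odd subdivisions and parity subdivisions: structures and
coloring, \emph{Proceedings of the 24th ACM-SIAM Symposium on Discrete Algorithms}
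(2013), 1013--1029.

\bibitem{KS}
J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II,
\emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{MS}
T.~M\'esz\'aros and R.~Steiner, Complete directed minors and chromatic number,
\emph{J. Graph Theory} 101 (2022), 623--632.

\bibitem{NL}
V.~Neumann-Lara, The dichromatic number of a digraph,
\emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.

\bibitem{RS}
B.~Reed and P.~Seymour, Fractional colouring and Hadwiger's conjecture,
\emph{J. Combin. Theory Ser. B} 74 (1998), 147--152.

\bibitem{Steiner}
R.~Steiner, Subdivisions with congruence constraints in digraphs of large chromatic
number, \emph{J. Graph Theory} 105 (2024), 136--143.

\bibitem{T85}
C.~Thomassen, Even cycles in directed graphs, \emph{European J. Combin.} 6 (1985),
85--89.

\bibitem{T91}
C.~Thomassen, Highly connected non-2-linked digraphs, \emph{Combinatorica} 11
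(1991), 393--395.

\end{thebibliography}

\end{document}
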